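\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{partitionthm}{Partition theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title{The radius in the modified Cartan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q45; Secondary 30D35, 30D45}

\begin{abstract}
Eremenko, Xu and Zhang proved that $p$ sequences of zero-free holomorphic functions in the unit disk with zero sum split, after extraction, into $C$-classes on a disk whose radius depends only on $p$. We show that the optimal radius satisfies
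\[
\exp\bigl(-C\sqrt{p\log p}\bigr)\le R_p\le16\cdot2^{-\sqrt{p/8}}
\]
with an absolute constant $C$. Thus $\log(1/R_p)=p^{1/2+o(1)}$.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Borel \cite{Bor97}, zero-free entire functions can add up to zero only if they fall into groups of mutually proportional functions, each group having zero sum. Bloch \cite{Blo26} and Cartan \cite{Car28} looked for a corresponding statement about normal families in a disk. It is expressed in the following terms.

Let $D(r)$ be the disk $|z|<r$, and let $\D=D(1)$. A \emph{unit} is a holomorphic function with no zeros. Fix $p\ge3$, and let $f_j=(f_{j,n})_n$, $1\le j\le p$, be sequences of units on $\D$ with
\begin{equation}\label{eq:sum}
f_{1,n}+\cdots+f_{p,n}=0\qquad\text{for all }n.
\end{equation}

\begin{defin}[\cite{Ere96b}]
A set $I$ of indices is a \emph{$C$-class} on a disk $\Omega\subset\D$ if it contains an index $k$, called \emph{dominant}, with the following property: each $f_{j,n}/f_{k,n}$, $j\in I$, is locally uniformly bounded on $\Omega$, and the sum of these quotients tends to zero locally uniformly there.
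\end{defin}

Denote by $R_p$ the supremum of those $R\le1$ for which every system \eqref{eq:sum} has a subsequence whose indices can be partitioned into $C$-classes on $D(R)$.

Cartan's results give $R_3=R_4=1$, and he expected a partition on the whole disk for every $p$. Eremenko \cite{Ere96a} showed that this fails when $p\ge5$. In \cite{Ere96b} he proved that $R_5>0$ and proposed the modified conjecture that $R_p>0$ for all $p$. Yamanoi \cite{Yam26} found a statement valid on the whole disk, in which the indices outside the classes are controlled off small exceptional sets. Eremenko, Xu and Zhang have now settled the modified conjecture.

\begin{partitionthm}[\cite{EXZ26}]
One has $R_p>0$ for all $p\ge3$, and $R_5=2-\sqrt3$.
\end{partitionthm}

Their radius is $r_{p-1}^{p-1}$, where $r_2=2-\sqrt3$, $r_m=r_{m-1}/(1024(K_m+m))$, and $K_m\ge m$ is an unspecified exponent in a Wronskian estimate. Whatever the values of $K_m$, this radius is at most
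\[
((p-1)!)^{-(p-1)}=\exp\bigl(-(1+o(1))p^2\log p\bigr).
\]
In the other direction, their example gives $R_p\le2-\sqrt3$ for $p\ge5$. We know of no earlier upper bound that tends to zero. Our result determines the rate of decay, up to a factor $\sqrt{\log p}$ in the exponent.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $p\ge3$,
\[
\exp\bigl(-C\sqrt{p\log p}\bigr)\le R_p\le16\cdot2^{-\sqrt{p/8}}.
\]
In particular, $\log\log(1/R_p)/\log p\to1/2$ as $p\to\infty$.
\end{thm}

So the partition theorem holds on a disk of radius $\exp(-p^{1/2+o(1)})$, and the exponent $1/2$ cannot be lowered. We do not know whether the logarithm in the lower bound can be removed.

The lower bound rests on the following statement (Proposition~\ref{prop:scale}).

\smallskip
\emph{Let $M_n\to\infty$, and suppose that at most $p$ sequences of holomorphic functions on $\D$ satisfy $|g_{j,n}|\le\exp M_n(u_j+o(1))$. Let each $u_j$ be a nonconstant harmonic function with a zero in $|z|\le\exp(-C_0\sqrt{p\log p})$. If $|\sum_jg_{j,n}|\le e^{o(M_n)}$, then this sum tends to zero.}
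\smallskip

To prove it we discard the terms in groups, beginning with those for which $u_j$ is steepest. A normalized Wronskian of the $g_j$ is bounded on all of $\D$. Hence, on disks of radius about $e^{-L}$, its logarithm is constant in the mean up to a relative error $O(\log p/L)$. It turns out that a group can be discarded at almost no cost in the radius, unless the terms satisfy, in a weighted count, about $L/\log p$ approximate linear relations of comparable accuracy. In that event we shrink the radius by a constant factor. This happens $O(p\log p/L)$ times, and $L=\sqrt{p\log p}$ balances the two losses.

Several ingredients come from earlier work. Proposition~\ref{prop:wronskian} is a variant of \cite[Proposition~2.2]{EXZ26} in which the exponent does not depend on the number of functions. Related estimates are derived in \cite{EZ26} from a theorem of Karp and Purbhoo; we use instead iterated integrals in the manner of P\'olya \cite{Pol22}. The passage to subharmonic limits is the method of Eremenko and Sodin, in the form used in \cite{EZ26}. We also use the maximal-volume principle \cite{GT01} and the uncrossing of cuts from combinatorial optimization \cite{ST04}. The boundary estimate and the comparison of quotients in Section~\ref{sec:lower} follow \cite{Car28,EXZ26}. The example for the upper bound combines Hermite's contour integral for exponentials, geometrically spaced poles as in Newman's work \cite{New64}, and Eremenko's device \cite{Ere96a} of writing a function as a sum of two units.

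Section~\ref{sec:estimates} contains the analytic estimates, and Section~\ref{sec:scale} proves Proposition~\ref{prop:scale}. The two bounds of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

We write $\norm hr=\max_{|z|\le r}|h(z)|$, and $\mean u_E$ for the mean of $u$ over $E$ with respect to area. Convergence and boundedness of sequences of holomorphic functions are understood locally uniformly. The index $n$ is often omitted. Constants $c,C,C_0,C_1,C_2$ are positive and absolute, while $c(p),C(p)$ depend on $p$. In Sections~\ref{sec:estimates}--\ref{sec:lower} we assume that $p$ exceeds a suitable absolute constant. This is harmless, since the statements there concern \emph{at most} $p$ functions.

\section{Analytic estimates}\label{sec:estimates}

\head{Superharmonic functions.}

\begin{lem}\label{lem:super}
Let $\delta\ge0$ be superharmonic on $\D$ and not identically infinite. Let $0<T\le1/100$ and $d=\inf_{D(T)}\delta$. For every disk $D'\subset D(T)$ of radius $\eta T$,
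\[
\mean\delta_{D'}\le\Bigl(1+C_1\frac{\log(2/\eta)}{\log(1/T)}\Bigr)d,
\qquad
\mean{|\nabla\delta|}_{D'}\le\frac{C_1d}{\eta T}.
\]
\end{lem}

\begin{proof}
It suffices to prove this with $d$ replaced by $\delta(w)$, for an arbitrary $w\in D(T)$. Both inequalities are then preserved by superposition. By the Riesz representation, we may assume that $\delta$ is harmonic or is a Green function
\[
\delta(z)=\log|1-\bar\zeta z|-\log|z-\zeta|.
\]
If $\delta$ is harmonic on $D(\sqrt T)$, Harnack's inequality gives $\delta\le(1+C\sqrt T)\delta(w)$ and $|\nabla\delta|\le C\delta(w)/\sqrt T$ on $D(T)$, which is enough.

There remains the Green function with $|\zeta|<\sqrt T$. Put $\ell=-\log(T+|\zeta|)$. Then
\[
\delta(w)\ge\ell-\tfrac1{100}\ge\tfrac13\log(1/T)>1.
\]
The mean of $-\log|z-\zeta|$ over $D'$ is at most $\ell+\log(3/\eta)+1/2$. Indeed, it never exceeds $1/2-\log(\eta T)$, which settles the case $|\zeta|\le2T$; otherwise $|z-\zeta|\ge(T+|\zeta|)/3$ on $D'$. Hence $\mean\delta_{D'}\le\delta(w)+\log(3/\eta)+1$. Finally, $|\nabla\delta|\le1+|z-\zeta|^{-1}$ on $D'$, so $\mean{|\nabla\delta|}_{D'}\le1+2/(\eta T)$.
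\end{proof}

\head{Wronskians.}

We compare the Wronskian $W(g_1,\ldots,g_k)$ with the quantity
\[
V_t(g_1,\ldots,g_k)=\max_{|z_1|,\ldots,|z_k|\le t}\bigl|\det(g_j(z_i))\bigr|.
\]
Both equal $1$ for the empty family.

\begin{prop}\label{prop:wronskian}
Let $t=p^{-4}$ and $1\le k\le p$. If $g_1,\ldots,g_k$ are holomorphic and bounded by $1$ on $\D$, then
\[
\norm{W(g_1,\ldots,g_k)}{2t}\ge c(p)\,V_t(g_1,\ldots,g_k)^4.
\]
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Suppose that $V=V_t(g_1,\ldots,g_k)>0$. Put $W_l=W(g_1,\ldots,g_l)$ and $W_0=W_{-1}=1$. Expansion by minors gives $V_t(g_1,\ldots,g_l)\ge V/k!$, so $\norm{W_l}{2t}\ge c(p)V^4$ for $l<k$. Also $|W_l|\le C(p)$ on $D(1/2)$.

Apply Lemma~\ref{lem:super} to $\log(C(p)/|W_l(z/2)|)$, with $T=6t$ and $\eta=1$. Writing $\Lambda=\log(C(p)/V)$ with a sufficiently large $C(p)$, we get
\[
\mean{|W_l'/W_l|}_{D(3t)}\le C\Lambda/t\qquad(l<k).
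\]
Averaging over the centers $a\in D(t)$, we find a circle $\Gamma=\{|z-a|=p^{-4}t\}$ such that
\[
\omega:=\sum_{l<k}\int_\Gamma|W_l'/W_l|\,|dz|\le Cp^{-3}\Lambda.
\]
Thus, for $l<k$, the function $W_l$ has no zeros on $\Gamma$, and $\log|W_l|$ oscillates there by at most $\omega$.

Put $h_j=(g_{j+1}/g_1)'$. For $z_1,\ldots,z_k\in\Gamma$, integration along arcs of $\Gamma$ gives
\[
\det(g_j(z_i))=\prod_{i=1}^kg_1(z_i)
\int_{z_1}^{z_2}\!\!\cdots\!\int_{z_{k-1}}^{z_k}\det(h_j(\zeta_i))\,d\zeta_{k-1}\cdots d\zeta_1.
\]
Let $q_l=W_lW_{l-2}/W_{l-1}^2$. Since $W(h_1,\ldots,h_l)=W_{l+1}/W_1^{l+1}$, the corresponding quotients for the $h_j$ are $q_2,\ldots,q_k$. The arcs have length less than $1$, so iteration of the formula gives
\[
V_\Gamma:=\max_{z_i\in\Gamma}|\det(g_j(z_i))|\le\prod_{l=1}^k\max_\Gamma|q_l|^{k+1-l}.
\]
Now $\prod_lq_l^{k+1-l}=W_k$ and $4k^2\omega\le\Lambda$. Therefore
\begin{equation}\label{eq:circle}
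V_\Gamma\le e^{4k^2\omega}\norm{W_k}{2t}\le C(p)V^{-1}\norm{W_k}{2t}.
\end{equation}

Choose $z_i\in\overline{D(t)}$ realizing $V$, and put $\Phi(\xi)=\det(g_j(a+\xi(z_i-a)))$. Then $|\Phi|\le k!$ for $|\xi|\le p^4/4$. By the maximum principle in each variable, $|\Phi|\le V_\Gamma$ for $|\xi|\le p^{-4}/2$. The three-circles theorem gives $V=|\Phi(1)|\le k!\,(V_\Gamma/k!)^{1/3}$. Together with \eqref{eq:circle}, this completes the induction.
\end{proof}

\head{Logarithmic limits.}

Fix $M_n\to\infty$. Consider sequences $F=(F_n)$ of holomorphic functions on a disk for which $M_n^{-1}\log|F_n|$ is locally uniformly bounded above. By Cauchy's estimates, this class is closed under taking Wronskians. We use three standard facts \cite[Theorems~3.2.12 and~3.2.13]{Hor94}.
\begin{enumerate}
\item[(a)] After extraction, $M_n^{-1}\log|F_n|$ either converges in $L^1_{\rm loc}$ to a subharmonic function, or tends locally uniformly to $-\infty$. We denote the limit by $[F]$.
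\item[(b)] For compact $Z$, one has $\limsup\max_ZM_n^{-1}\log|F_n|\le\max_Z[F]$.
\item[(c)] If $[F]\not\equiv-\infty$, then $F_n'/(M_nF_n)\to2\partial[F]$ in $L^1_{\rm loc}$.
\end{enumerate}
Only finitely many sequences occur in each argument. We therefore assume that all the limits we need exist, and that those in (a) and (c) also hold almost everywhere. Relations between such limits are understood almost everywhere.

For a finite indexed family $K$ of sequences, put
\[
w(K)=[W(K)],\qquad \Delta_t(K)=-\lim M_n^{-1}\log V_t(K).
\]
We write $w(K,f)$ when a sequence $f$ is adjoined to $K$.

Suppose that $|K|\le p$, $\omega\ge0$, and $[g]\le\omega$ on $\overline{D(p^4t)}$ for all $g\in K$. Apply Proposition~\ref{prop:wronskian} to the functions $e^{-M_n(\omega+\varepsilon)}g_n(p^4tz)$, use (b), and let $\varepsilon\to0$. This gives
\begin{equation}\label{eq:volume}
\max_{\overline{D(2t)}}w(K)\ge-4\Delta_t(K)-3p\omega.
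\end{equation}

\begin{lem}\label{lem:submodular}
For any two subfamilies $K,K'$ of a finite family,
\begin{equation}\label{eq:submodular}
w(K\cup K')+w(K\cap K')\le w(K)+w(K').
\end{equation}
If neither $w(K,f)$ nor $w(K,g)$ is identically $-\infty$, then
\begin{equation}\label{eq:modular}
w(K,f,g)+w(K)=w(K,f)+w(K,g)
\end{equation}
almost everywhere on the set where $\nabla w(K,f)\ne\nabla w(K,g)$.
\end{lem}

\begin{proof}
We use the classical identity
\[
W\bigl(W(K,f_1),\ldots,W(K,f_l)\bigr)=W(K)^{l-1}W(K,f_1,\ldots,f_l).
\]
If $w(K)\not\equiv-\infty$ and $w(K,f_1)\equiv-\infty$, it shows that $w(K,f_1,\ldots,f_l)\equiv-\infty$. By considering a minimal subfamily with $w\equiv-\infty$, we see that this property passes to larger families. So in \eqref{eq:submodular} we may assume that no subfamily of $K\cup K'$ has it.

Put $F=W(K,f)$ and $G=W(K,g)$. The identity with $l=2$ reads
\[
W(K)W(K,f,g)=M_nFG\Bigl(\frac{G'}{M_nG}-\frac{F'}{M_nF}\Bigr).
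\]
The last factor tends almost everywhere to $2\partial([G]-[F])$. Hence \eqref{eq:modular} holds where this limit is nonzero, and it holds with $\le$ almost everywhere. Adjoining the elements of $K\setminus K'$ and $K'\setminus K$ one at a time and summing these inequalities, we obtain \eqref{eq:submodular}.
\end{proof}

\begin{lem}\label{lem:basis}
Let $S$ be a finite family and let $t,\tau>0$. After extraction there is $B\subset S$ such that
\begin{equation}\label{eq:basis}
\Delta_t(B)\le\Delta_t(K)+\tau(|B|-|K|)\qquad(K\subset S).
\end{equation}
Moreover, every member of $S$ differs on $\overline{D(t)}$ by at most $e^{-\tau M_n}$ from a linear combination of the members of $B$ with coefficients of modulus at most $1$.
\end{lem}

We call such a set $B$ a \emph{$(t,\tau)$-basis} of $S$.

\begin{proof}
For each $n$ choose $B$ maximizing $e^{\tau M_n|B|}V_t(B)$, and points $z_i$ realizing $V_t(B)$. After extraction $B$ is fixed, and \eqref{eq:basis} follows. Interpolate $g\in S\setminus B$ at the points $z_i$ by a combination of the members of $B$. By Cramer's rule and maximality, the coefficients have modulus at most $1$. The error on $\overline{D(t)}$ is at most $V_t(B\cup\{g\})/V_t(B)\le e^{-\tau M_n}$.
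\end{proof}

\section{Growth estimate on one scale}\label{sec:scale}

Put
\[
L=\sqrt{p\log p},\qquad r=e^{-C_0L}.
\]
The constant $C_0$ will be chosen at the end of this section.

\begin{prop}\label{prop:scale}
Let $g_1,\ldots,g_m$, $m\le p$, be sequences of holomorphic functions on $\D$, and let $s=g_1+\cdots+g_m$. Suppose that $[g_j]\le u_j$, where each $u_j$ is a nonconstant harmonic function on $\D$ with a zero in $\overline{D(r)}$. If $[s]\le0$, then $[s]<0$ everywhere on $\D$.
\end{prop}

Put $g_0=s$ and $u_0=0$, and identify a set of indices with the corresponding family. For $K\subset\{0,\ldots,m\}$ let
\[
\delta_K=\sum_{j\in K}u_j-w(K).
\]
By \eqref{eq:submodular}, $\delta_K$ is nonnegative and superharmonic, or identically $+\infty$. Moreover, $\delta_{K\cup K'}\ge\delta_K+\delta_{K'}$ for disjoint sets. In particular, $\delta_K$ increases with $K$.

We measure the steepness of the $u_j$ by
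\[
\mu_K(x)=x\max_{j\in K}\max_{|z|\le x}|\nabla u_j(z)|,\qquad\mu_\varnothing=0.
\]
Note that $\mu_K(x)/x$ is nondecreasing.

With a radius $T$ satisfying $p^{16}r\le T\le e^{-L}$ we always associate
\[
\rho=p^{-16}T,\qquad t=p^{-20}T,\qquad d_K=\inf_{D(T)}\delta_K.
\]
Since $u_j$ has a zero in $\overline{D(\rho)}$, we have $|u_j|\le2\mu_K(\rho)$ on that disk for $j\in K$. Thus \eqref{eq:volume} gives
\begin{equation}\label{eq:deficit}
d_B\le4\Delta_t(B)+8p\,\mu_B(\rho)\qquad(B\subset\{1,\ldots,m\}).
\end{equation}

We say that $S\subset\{1,\ldots,m\}$ \emph{represents $s$ to depth $\sigma$ at $T$} if there are bounded sequences of numbers $c_j$ such that
\[
\Bigl[s-\sum_{j\in S}c_jg_j\Bigr]\le-\sigma\qquad\text{on }D(t).
\]
In this case, for $0<\tau\le\sigma$, a $(t,\tau)$-basis of $S$ represents $s$ to depth $\tau$ at $T$.

\head{Separation by gradients.}

\begin{lem}\label{lem:separation}
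Let $X,Y\subset\{0,\ldots,m\}$ be disjoint. Suppose that $|\nabla u_x-\nabla u_y|\ge G>0$ for all $x\in X$ and $y\in Y$ on a disk $D'\subset D(T)$ of radius $\eta T$. If $4C_1p(d_X+d_Y)\le\eta TG$, then
\[
d_{X\cup Y}\le\Bigl(1+\frac{2C_1\log(2/\eta)}{L}\Bigr)(d_X+d_Y).
\]
\end{lem}

\begin{proof}
Enumerate the two sets, and let $X_a=\{x_1,\ldots,x_a\}$ and $Y_b=\{y_1,\ldots,y_b\}$. By Lemma~\ref{lem:super}, the mean over $D'$ of
\[
\sum_a|\nabla\delta_{X_a}|+\sum_b|\nabla\delta_{Y_b}|
\]
is at most $G/2$. So this sum is less than $G$ on a set $E\subset D'$ with at least half the area of $D'$.

We claim that $\delta_{X_a\cup Y_b}=\delta_{X_a}+\delta_{Y_b}$ almost everywhere on $E$. This is trivial if $ab=0$. Otherwise put $K=X_{a-1}\cup Y_{b-1}$. By induction on $a+b$, almost everywhere on $E$,
\[
w(K,g_{x_a})-w(K,g_{y_b})
=u_{x_a}-u_{y_b}-\delta_{X_a}+\delta_{X_{a-1}}+\delta_{Y_b}-\delta_{Y_{b-1}}.
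\]
Both sides belong to $W^{1,1}_{\rm loc}$, so their gradients also agree almost everywhere on $E$. The gradient of the right side does not vanish there. Hence \eqref{eq:modular} applies, and the claim follows.

Consequently $d_{X\cup Y}\le\mean{\delta_X+\delta_Y}_E$. The function $\delta_X+\delta_Y-d_X-d_Y$ is nonnegative on $D'$, so its mean over $E$ is at most twice its mean over $D'$. Lemma~\ref{lem:super} bounds the latter mean as required.
\end{proof}

\head{Discarding the steepest terms.}

Fix $C_2\ge1$ so that $C_1\log(2/\eta)\le C_2\log P$ whenever $P\ge p$ and $\eta$ is $p^{-20}$ or $1/(1600P^3)$.

\begin{lem}\label{lem:cut}
Let $P\ge p$ and $\beta=C_2(\log P)/L$. Let $T/2\le T'<T''\le T$, with $T''-T'\ge T/P^2$. Suppose that $B$ represents $s$ to depth $\sigma$ at $T$, and that $\mu_B(T'')\le\Sigma$. Put $d=d_B$, and let $\theta>0$ satisfy
\begin{equation}\label{eq:conditions}
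P^6(d+\theta)\le\Sigma,\qquad 8\beta d\le\theta,\qquad
16\mu_B(\rho)\le\theta,\qquad(2+5\beta)\theta\le\sigma.
\end{equation}
Then $s$ is represented to depth $\theta/16$ at $T$ by a set $B'\subset B$ with $\mu_{B'}(T')\le\Sigma/100$.
\end{lem}

\begin{proof}
Write $s=v+b$, where $v=\sum_{j\in B}c_jg_j$ and $[b]\le-\sigma$ on $D(t)$. In this proof, means without a subscript are taken over $D(t)$. By Lemma~\ref{lem:super},
\begin{equation}\label{eq:mean}
\mean{\delta_K}\le(1+\beta_0)d_K,\qquad\beta_0=C_2(\log p)/L\le\min\{1,\beta\}.
\end{equation}
For $X\subset B$ and $Y=B\setminus X$, put $\gamma(X)=\mean{\delta_B-\delta_X-\delta_Y}$. Call $X$ \emph{detachable} if
\begin{equation}\label{eq:detachable}
\gamma(X)\le5\beta d\qquad\text{and}\qquad\mean{w(Y,v)-w(Y)}\le\beta d-\theta.
\end{equation}

\step{Every steep index lies in a detachable set.}
Let $j\in B$ satisfy $\mu_{\{j\}}(T')>\Sigma/100$. Choose $\zeta\in\overline{D(T')}$ with $|\nabla u_j(\zeta)|>\Sigma/(100T)$, and put $G=\Sigma/(200pT)$. At most $p-1$ of the numbers $|\nabla u_l(\zeta)|$, $l\in B$, lie in $(0,\Sigma/(100T))$. So this interval has an open subinterval of length $2G$ containing none of them. Let $X$ consist of the indices whose numbers lie above this subinterval. Then $j\in X$.

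The holomorphic functions $2\partial u_l$, $l\in B$, are bounded by $2\Sigma/T$ on $D(T'')$. Within distance $T/(2P^2)$ of $\zeta$, their derivatives are at most $4\Sigma P^2/T^2$. Let $D'$ be the disk with center $\zeta$ and radius $\eta T$, where $\eta=1/(1600P^3)$. On $D'$, each $\nabla u_l$ differs from its value at $\zeta$ by at most $G/2$. Therefore
\[
|\nabla u_x-\nabla u_y|\ge G\quad\text{on }D'\qquad(x\in X,\ y\in Y\cup\{0\}).
\]
The first condition in \eqref{eq:conditions} gives $4C_1p(d+\theta)\le\eta TG$. Also $d_X+d_Y\le d$, and $(1+\beta_0)(1+2\beta)\le1+5\beta$. Lemma~\ref{lem:separation} and \eqref{eq:mean} now give $\mean{\delta_B}\le(1+5\beta)(d_X+d_Y)$. Hence $\gamma(X)\le5\beta d$.

Next we show that
\begin{equation}\label{eq:target}
d_{Y\cup\{0\}}\ge d_Y+\theta.
\end{equation}
Otherwise $d_X+d_{Y\cup\{0\}}<d+\theta$, and the same argument for the pair $X$, $Y\cup\{0\}$ gives
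\[
\mean{\delta_{B\cup\{0\}}}\le(1+5\beta)(d+\theta)<d+(2+5\beta)\theta\le d+\sigma.
\]
But $w(B,s)=w(B,b)\le w(B)+[b]$, so $\delta_{B\cup\{0\}}\ge d+\sigma$ on $D(t)$. This contradiction proves \eqref{eq:target}. Since $v=s-b$ and $\sigma\ge\theta$, it follows that on $D(t)$
\[
w(Y,v)-w(Y)\le\max\{\delta_Y-\delta_{Y\cup\{0\}},\,-\sigma\}\le\delta_Y-d_Y-\theta.
\]
Taking means and using \eqref{eq:mean}, we see that $X$ is detachable.

\step{The detachable sets can be made disjoint.}
By \eqref{eq:submodular}, the function $\gamma$ is submodular, and clearly $\gamma(X)=\gamma(B\setminus X)$. Applying submodularity to $X$ and $B\setminus X'$, we get
\[
\gamma(X\setminus X')+\gamma(X'\setminus X)\le\gamma(X)+\gamma(X').
\]
Again by \eqref{eq:submodular}, the second condition in \eqref{eq:detachable} passes from $X$ to its subsets. So if two detachable sets $X,X'$ meet, we can replace $X$ by $X\setminus X'$, or $X'$ by $X'\setminus X$, and keep both detachable. This preserves their union and lowers their total size. Repeating the operation, we obtain disjoint detachable sets that cover all the steep indices.

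\step{A detachable set has a small sum.}
Let $X$ be detachable and $v_X=\sum_{j\in X}c_jg_j$. We claim that $[v_X]\le-\theta/16$ on $D(t)$. We may assume that $M_n^{-1}\log|c_i|$ has a finite limit $\lambda$ for some $i\in X$, since otherwise $[v_X]\equiv-\infty$. By multilinearity,
\begin{gather*}
w(B\setminus\{i\},v_X)=w(B)+\lambda,\qquad
w(X\setminus\{i\},v_X)=w(X)+\lambda,\\
w(Y,v_X)=w(Y,v).
\end{gather*}
Apply \eqref{eq:submodular} to the families $(X\setminus\{i\},v_X)$ and $(Y,v_X)$, whose intersection is $\{v_X\}$. We obtain
\[
[v_X]\le w(Y,v)-w(Y)+\delta_B-\delta_X-\delta_Y.
\]
Hence $\mean{[v_X]}\le6\beta d-\theta\le-\theta/4$.

On $D(\rho)$ we have $[v_X]\le2\mu_B(\rho)\le\theta/8$. Thus $\theta/8-[v_X]$ is nonnegative and superharmonic on $D(\rho)$, with mean at least $3\theta/8$ over $D(t)$. Since $t/\rho=p^{-4}$, Lemma~\ref{lem:super}, rescaled, shows that its infimum on $D(t)$ is at least $3\theta/16$. This proves the claim.

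We obtain $B'$ by removing from $B$ the disjoint detachable sets constructed above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
A \emph{state} is a triple $(S,T,\sigma)$, with $\sigma>0$, such that $S$ represents $s$ to depth $\sigma$ at $T$ and $\mu_S(T)\le p^{14}\sigma$. We start from $S=\{1,\ldots,m\}$, $T=e^{-L}$, and a sufficiently large $\sigma$. It suffices to reach a state with $S=\varnothing$. Indeed, $[s]$ is then negative near the origin, and hence everywhere by the maximum principle.

Consider a state with $S\ne\varnothing$ and $T\ge p^{16}r$. Put $T_i=(1-1/(p+i))T$ for $i\ge0$. Since $\mu_S(T_0)>0$ and $\mu_S(T)<\infty$, there is a least $i$ with $\mu_S(T_{i+1})\le2\mu_S(T_i)$. Set
\[
T'=T_i,\qquad T''=T_{i+1},\qquad P=p+i+1,\qquad\Sigma=\mu_S(T'').
\]
Then $T''-T'\ge T/P^2$, and
\[
\Sigma\le p^{14}\sigma,\qquad\mu_S(T')\ge\Sigma/2,\qquad\mu_S(T_0)\le2^{-i}\Sigma.
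\]
The middle inequality shows that any set $B'\subset S$ supplied by Lemma~\ref{lem:cut} with these parameters is a proper subset of $S$. We pass to a new state in one of three ways.

\step{The case $i\le p^2$.}
Here $P\le2p^2$, so $\beta\le3C_2(\log p)/L\le1/5$. Let $\tau=p^{-14}\Sigma$, and let $B$ be a $(t,\tau)$-basis of $S$. It represents $s$ to depth $\tau$. We have $\mu_B(\rho)\le\Sigma\rho/T''\le2p^{-2}\tau$, so by \eqref{eq:deficit},
\[
d:=d_B\le4\Delta_t(B)+16\tau/p.
\]

If $24\beta d\le\tau$, then $d\le\sqrt p\,\tau$, and \eqref{eq:conditions} holds with $\theta=\tau/3$ and with $\tau$ in place of $\sigma$. Lemma~\ref{lem:cut} gives the new state $(B',T',\tau/100)$.

If $24\beta d>\tau$, then
\begin{equation}\label{eq:costly}
\Delta_t(B)\ge c\tau L/\log p.
\end{equation}
We then pass to $(B,T''/100,\tau/100)$, which is a state because $\mu_B(T''/100)\le\Sigma/100$. Call such a step \emph{costly}.

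\step{The case $i>p^2$.}
Put $\tau_l=P^{-14-3l}\Sigma$ for $0\le l\le p+1$. Since $P\le2i$ and $i>p^2$, we have $2^i\ge P^{3p+17}$. Therefore
\[
\mu_S(\rho)\le\mu_S(T_0)\le\tau_{p+1}.
\]
Let $B^0$ be a $(t,\tau_0)$-basis of $S$, and let $B^{l+1}$ be a $(t,\tau_{l+1})$-basis of $B^l$. Two consecutive sets in this chain coincide, say $B=B^l=B^{l+1}$ with $l\le p$. Then $B$ represents $s$ to depth $\tau_l$. On the other hand, \eqref{eq:basis} with $K=\varnothing$ gives $\Delta_t(B)\le p\tau_{l+1}$, so $d_B\le12p\tau_{l+1}$ by \eqref{eq:deficit}.

As $\beta\le\log P$, the conditions \eqref{eq:conditions} hold with $\theta=\tau_l/P=P^2\tau_{l+1}$ and with $\tau_l$ in place of $\sigma$. Lemma~\ref{lem:cut} gives the new state $(B',T_0,\theta/16)$.

\step{Counting the steps.}
A step that is not costly removes an index and multiplies $T$ by at least $1-1/p$. There are at most $p$ such steps. A costly step multiplies $T$ by at least $1/200$.

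Suppose that $N$ costly steps have been made, with successive data $(B_\nu,t_\nu,\tau_\nu)$. The set, the radius and the depth never increase. Hence
\[
B_{\nu+1}\subset B_\nu,\qquad t_{\nu+1}\le t_\nu,\qquad\tau_{\nu+1}\le\tau_\nu/100.
\]
Put $x_\nu=\Delta_{t_\nu}(B_\nu)/\tau_\nu>0$, and set $B_{N+1}=\varnothing$ and $x_{N+1}=0$. Since $\Delta_t$ is nonincreasing in $t$, inequality \eqref{eq:basis} with $K=B_{\nu+1}$ gives
\[
x_\nu\le\tfrac12x_{\nu+1}+|B_\nu|-|B_{\nu+1}|.
\]
Summing, we get $\sum_\nu x_\nu\le2p$. By \eqref{eq:costly}, $N\le Cp(\log p)/L=CL$. So every state reached satisfies
\[
T\ge e^{-L}(1-1/p)^p\,200^{-CL}.
\]
Choose $C_0$ so that the right side is at least $p^{16}r$. The construction can then be continued as long as $S\ne\varnothing$. As the number of steps is bounded, it ends with $S=\varnothing$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Let $\Omega=D(r/2)$. A sequence of units is of the \emph{first kind} if it converges on $\Omega$ to a unit. It is of the \emph{second kind} if $\min_Z|f_n|\to0$ for some compact set $Z\subset\Omega$. The next statement removes the restriction to a single scale $M_n$.

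\begin{prop}\label{prop:kinds}
Let $1/2<R\le1$. Let $f_j$, $j\in I=I_1\sqcup I_2$, be at most $p$ sequences of units on $D(R)$, of the first kind for $j\in I_1$ and of the second kind for $j\in I_2$. If $s=\sum_{j\in I}f_j$ is bounded on compact subsets of $D(R)$, then $\sum_{j\in I_2}f_j\to0$ on $\Omega$.
\end{prop}

\begin{proof}
We use induction on $|I|$, for all $R$ at once; the empty case is trivial. It suffices to prove the conclusion along a subsequence of any given subsequence, so we may extract freely.

The induction hypothesis also applies to shorter sums $\sum a_jf_j$ with bounded coefficients $a_j=a_{j,n}$, and then gives $\sum_{I_2}a_jf_j\to0$. Indeed, we may assume that each $a_j$ converges and vanishes either for all $n$ or for none. The kinds of the nonzero terms are unchanged, except that a term of the first kind with $a_j\to0$ becomes one of the second kind. Such a term tends to zero on $\Omega$.

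Fix $1/2<R_0<R_1<R$. Let $m_n(x)$ be the mean on the circle $|z|=x$ of
\[
U_n=\max\bigl\{0,\ \log|f_{j,n}|:j\in I\bigr\}.
\]
If $m_n(R_0)$ is bounded, the $f_j$ form normal families on $D(R_0)$. Those of the second kind then tend to zero by Hurwitz's theorem, and we are done.

So assume that $m_n(R_0)\to\infty$. The Borel--Nevanlinna lemma, in the form \cite[Lemma~2.4]{EXZ26}, gives $x_n\ge R_0$ such that
\[
M_n:=m_n(x_n),\qquad x_n+1/M_n<R_1,\qquad m_n(x_n+1/M_n)\le2M_n.
\]
We take logarithmic limits on $D(R_0)$ with this scale. Each $u_j=[f_j]$ is harmonic or identically $-\infty$, and the convergence is locally uniform. We have $u_j\equiv0$ for $j\in I_1$, and $\min_{\overline\Omega}u_j\le0$ for $j\in I_2$. Let $J=\{j:u_j\not\equiv0\}\subset I_2$.

\step{The case $J\ne\varnothing$.}
For $j\in J$, the function $u_j$ has a nonconstant harmonic majorant with a zero in $\overline\Omega$. If $u_j$ is nonconstant, take $u_j-\min_{\overline\Omega}u_j$. Otherwise take $\varepsilon\Rea z$ with a small $\varepsilon>0$. The logarithmic limit of
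\[
\sum_Jf_j=s-\sum_{I\setminus J}f_j
\]
is nonpositive. Proposition~\ref{prop:scale}, rescaled to $D(R_0)$, shows that $\sum_Jf_j\to0$ there. It remains to apply the induction hypothesis to $I\setminus J$ on $D(R_0)$.

\step{The case $J=\varnothing$.}
Now $\log|f_j(0)|=o(M_n)$. So the mean of $\bigl|\log|f_j|\bigr|$ on $|z|=x_n+1/M_n$ is $O(M_n)$. Differentiating the Schwarz formula, we get $f_j^{(l)}/f_j=O(M_n^{3l})$ on $|z|\le x_n$.

In the Wronskian $W(I)$, any one of the $f_j$ can be replaced by $s$, whose derivatives are bounded on $\overline{D(R_1)}$. Therefore
\[
\log\Bigl|W(I)\Big/\prod_If_j\Bigr|\le-U_n+O(\log M_n)\qquad(|z|=x_n).
\]
The left side is subharmonic, and the Poisson kernel is at least $1/3$ at points of $D(x_n/2)$. Hence $w(I)\le-1/3$ on $D(R_0/2)$. With $t=p^{-5}$ and $\omega=0$, inequality \eqref{eq:volume} gives $\Delta_t(I)\ge1/12$.

Let $\tau=1/(13p)$. By \eqref{eq:basis} with $K=\varnothing$, a $(t,\tau)$-basis of $I$ must omit some index $k$. We obtain a combination
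\[
b=\sum_Ic_jf_j,\qquad|c_j|\le1,\qquad c_k=1,
\]
with $[b]\le-\tau$ on $D(t)$. Since $[b]\le0$ on $D(R_0)$, the maximum principle gives $[b]<0$ there. Thus $b\to0$ and $b/f_j\to0$ on $D(R_0)$ for every $j$.

The induction hypothesis, applied to $\sum_{j\ne k}(1-c_j)f_j=s-b$, gives
\[
\sum_{I_2}(1-c_j)f_j\to0\qquad\text{on }\Omega.
\]
It remains to see that $\sum_{I_2}c_jf_j\to0$ on $\Omega$. If $I_1=\varnothing$, this sum is $b$. Otherwise choose $l\in I_1$. Division by $f_l$ preserves both kinds, so the induction hypothesis applies to
\[
\sum_{j\ne l}c_jf_j/f_l=b/f_l-c_l.
\]
Multiplying its conclusion by $f_l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Consider a system \eqref{eq:sum}. By Montel's theorem, after extraction each quotient $f_j/f_k$ either converges on $\Omega$, or has maximum modulus tending to infinity on some compact subset of $\Omega$. Write $j\preceq k$ in the first case. This relation is reflexive and transitive.

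Let $k$ be maximal, and let $I_1=\{j:j\preceq k\preceq j\}$ be its equivalence class. For $j\in I_1$, the quotient $f_j/f_k$ is of the first kind. For $j\notin I_1$, maximality gives $k\not\preceq j$, so $f_j/f_k$ is of the second kind. These $p$ quotients have zero sum. Proposition~\ref{prop:kinds} therefore gives
\[
\sum_{j\in I_1}f_j/f_k\to0\qquad\text{on }\Omega.
\]
So each maximal equivalence class is a $C$-class.

Every remaining index $j$ satisfies $j\preceq k$ for some maximal $k$. The quotient $f_j/f_k$ converges and is of the second kind, so it tends to zero by Hurwitz's theorem. Adjoining $j$ to the class of $k$ preserves the $C$-class property. We obtain a partition on $\Omega$, and hence $R_p\ge\frac12e^{-C_0L}$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We decompose the constant $1$ into $O(q^2)$ terms, each having an exponential majorant that becomes small somewhere just outside $D(2^{-q})$.

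\begin{lem}\label{lem:example}
Let $q\ge1$, $N=4q+14$ and $m=N(q+1)$. There are numbers $\zeta_1,\ldots,\zeta_m$ with $|\zeta_j|\ge2^{-q}$ such that, for every positive multiple $n$ of $4^qN$, one can write $1=a_{0,n}+\cdots+a_{m,n}$ with entire functions satisfying
\[
|a_{0,n}(z)|\le e^{-n/2},\qquad
|a_{j,n}(z)|\le\exp n\bigl(\Rea(\zeta_jz)+4^{-q}\bigr)\quad(1\le j\le m)
\]
for $z\in\D$.
\end{lem}

\begin{proof}
Consider the rational function
\[
Q_n(\zeta)=\prod_{l=0}^q\bigl(1-(2^l\zeta)^N\bigr)^{-4^{1-l}n/N}.
\]
We have $Q_n(0)=1$ and $|Q_n|=e^{-n\psi}$, where
\[
\psi(\zeta)=\frac4N\sum_{l=0}^q4^{-l}\log\bigl|1-(2^l\zeta)^N\bigr|.
\]
Let $\zeta_1,\ldots,\zeta_m$ be the poles of $Q_n$. If $|\zeta_j|=2^{-k}$, let $\Gamma_j$ be the circle with center $\zeta_j$ and radius $\varrho_j=4^{-k}/(2N)$, oriented clockwise. It encloses neither another pole nor the origin. Let $\Gamma_0$ be the circle $|\zeta|=2$, oriented counterclockwise. By the residue theorem, the functions
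\[
a_{j,n}(z)=\frac1{2\pi i}\int_{\Gamma_j}e^{nz\zeta}Q_n(\zeta)\frac{d\zeta}{\zeta}\qquad(0\le j\le m)
\]
have sum $1$. On $\Gamma_0$ we have $\psi\ge(4/N)\log(2^N-1)>5/2$, which gives the bound for $a_{0,n}$.

For $j\ge1$, it suffices to prove that
\begin{equation}\label{eq:pole}
\varrho_j-\psi\le4^{-q}\qquad\text{on }\Gamma_j.
\end{equation}
Write $\zeta=\zeta_j(1+\xi)$ and $x=N|\xi|=2^{-k-1}$. Then $(2^k\zeta)^N=(1+\xi)^N$ has modulus between $1/2$ and $2$, and
\[
|1-(2^k\zeta)^N|\ge2x-(e^x-1)\ge2^{-k-2}.
\]
For $l>k$ we have $|1-(2^l\zeta)^N|\ge2^{N-2}$. For $l<k$ we have $|2^l\zeta|^N\le2^{1-N(k-l)}$, so
\[
\sum_{l<k}4^{k-l}\log|1-(2^l\zeta)^N|\ge-4\sum_{\nu\ge1}4^\nu2^{-N\nu}\ge-\log2.
\]
If $k<q$, we keep only $l=k+1$ among the terms with $l>k$, and obtain
\[
\psi\ge\frac{4^{1-k}\log2}{N}\Bigl(\frac{N-2}4-k-3\Bigr)
=\frac{4^{1-k}\log2}{N}(q-k)>\varrho_j.
\]
If $k=q$, then $\psi\ge-4^{1-q}(q+3)N^{-1}\log2\ge-4^{-q}\log2$. In both cases \eqref{eq:pole} follows.
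\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $p<128$, the bound exceeds $1$. Otherwise take $q=\lfloor\sqrt{p/8}\rfloor-3\ge1$ in Lemma~\ref{lem:example}. Then
\[
2m+1=8q^2+36q+29\le8(q+3)^2\le p.
\]
Put $A_{j,n}(z)=2\exp n(\zeta_jz+4^{-q})$. The $2m+1$ functions
\[
A_{j,n},\quad a_{j,n}-A_{j,n}\quad(1\le j\le m),\qquad a_{0,n}-1
\]
are units on $\D$ with zero sum. Splitting $A_{1,n}$ into equal parts, we obtain exactly $p$ such units.

Let $2^{-q}<R'<R\le1$. The last function tends to $-1$. Each of the others tends to infinity at the origin, and tends to zero at the corresponding point $-R'\overline{\zeta_j}/|\zeta_j|$ of $D(R)$. So neither its quotient by the last function nor the reciprocal quotient is locally bounded on $D(R)$, along any subsequence. A $C$-class on $D(R)$ containing the last index could therefore contain no other index. This is impossible, since the normalized sum of a single function is $1$. Hence
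\[
R_p\le2^{-q}\le16\cdot2^{-\sqrt{p/8}}.\qedhere
\]
\end{proof}

\end{document}
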